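\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\newcommand{\oZ}{\operatorname{Z}} \newcommand{\oY}{\operatorname{Y}}
\newcommand{\oL}{\operatorname{L}} \newcommand{\oW}{\operatorname{W}}
\newcommand{\oS}{\operatorname{S}} \newcommand{\oB}{\operatorname{B}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\slnz}{\operatorname{SL}_n(\Z)}

\def\cS{\mathcal S}\def\cH{\mathcal H}\def\cT{\mathcal T}\def\cC{\mathcal C}
\def\lpn{{\mathcal P}(\Z^n)}
\def\lp#1{{\mathcal P}(\Z^{#1})}

\newtheorem{theorem}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
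\newtheorem{lemma}[theorem]{Lemma}

\title{Monotone valuations on lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-negative and the monotone valuations on lattice polytopes that are invariant under lattice translations and the special linear group over the integers are classified in every dimension. Both classes are simplicial cones, as was conjectured by Jochemko \& Sanyal. The generators are the coefficients of the Ehrhart polynomial in the interpolation formulas of Stirling and of Bessel, and the extremal examples come from Ehrhart tensors. Corresponding results are obtained for vector valuations. A second conjecture of Jochemko \& Sanyal, on combinatorial mixed valuations, is proved for invariant valuations and is shown to fail in general.
\end{abstract}

\section{Introduction and statement of results}

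The intrinsic volumes of a convex body are non-negative and increase with the body. Hadwiger \cite{Hadwiger} showed that they are characterized by monotonicity.

\begin{theo}[Hadwiger]
The non-negative, monotone, and rigid motion invariant valuations on convex bodies in $\R^n$ are the linear combinations of the intrinsic volumes $V_0,\dots,V_n$ with non-negative coefficients.
\end{theo}

\noindent
The analogous problem for convex cones was recently solved by Lotz \cite{Lotz}. In this article we solve it for lattice polytopes.

Write $\lpn$ for the set of convex hulls of finite subsets of $\Z^n$, the empty set included, and $\N$ for the non-negative integers. A map $\oZ$ from $\lpn$ to a real vector space is a \emph{valuation} if $\oZ(\emptyset)=0$ and
$$\oZ(P\cup Q)+\oZ(P\cap Q)=\oZ(P)+\oZ(Q)$$
as soon as all four sets belong to $\lpn$. Translation invariance always refers to translations by vectors from $\Z^n$. A real-valued valuation is \emph{non-negative} if $\oZ(P)\ge0$ for all $P\in\lpn$ and \emph{monotone} if $\oZ(Q)\le\oZ(P)$ for all $Q\subset P$ in $\lpn$. As $Q$ may be empty, monotone valuations are non-negative.

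Let $\oL(P)$ be the number of lattice points in $P\in\lpn$. Ehrhart \cite{Ehrhart} proved that $\oL(kP)$ is given for $k\in\N$ by a polynomial
$$E_P(k)=\sum_{i=0}^n\oL_i(P)\,k^i.$$
Its coefficients were characterized by Betke \& Kneser \cite{BetkeKneser} (see \cite{BoeroeczkyLudwig} for the version with $\slnz$).

\begin{theo}[Betke \& Kneser]
The $\slnz$ and translation invariant real-valued valuations on $\lpn$ form a vector space with basis $\oL_0,\dots,\oL_n$.
\end{theo}

\noindent
This basis is badly adapted to positivity: the coefficients $\oL_1,\dots,\oL_{n-2}$ can have any prescribed signs \cite{LiuTaoXin}. Starting from Stanley's theorems on $h^*$-vectors \cite{Stanley80,Stanley93}, Jochemko \& Sanyal \cite{JS18} classified the invariant valuations that are \emph{combinatorially positive}, a property that is stronger than monotonicity, and found that they form a simplicial cone. They determined the non-negative and the monotone valuations for $n=2$ and asked for a Hadwiger-type theorem for these two classes in all dimensions.

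\begin{conj}[Jochemko \& Sanyal {\cite[Conjecture 1]{JS18}}]
Within the space of $\slnz$ and translation invariant valuations on $\lpn$, the non-negative valuations form a simplicial cone, and so do the monotone valuations.
\end{conj}

\noindent
In \cite{JS18}, invariance under all affine automorphisms of $\Z^n$ is assumed. By the Betke \& Kneser Theorem, this gives the same space.

We prove the conjecture and find the generators of both cones. Set $s_0(k)=1$ and
$$s_{2j-1}(k)=\binom{k+j-1}{2j-1},\qquad s_{2j}(k)=\frac{k}{2j}\binom{k+j-1}{2j-1}$$
for $j\ge1$. Set $b_0(k)=1$, and for $i\ge 0$ let $b_{i+1}$ be the polynomial with
$$b_{i+1}(k)=s_i(0)+\dots+s_i(k-1)$$
for $k\in\N$. The polynomials $s_i$ and $b_i$ have degree $i$. The former occur in Stirling's interpolation formula and the latter, up to an additive constant in $b_1$, in Bessel's. We define valuations $\oS_i$ and $\oB_i$ by
\begin{equation}\label{defSB}
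E_P(k)=\sum_{i\ge0}\oS_i(P)\,s_i(k)=\sum_{i\ge0}\oB_i(P)\,b_i(k).
\end{equation}
They vanish at $P$ for $i>\dim(P)$ and do not depend on the dimension of the ambient space.

\begin{theorem}\label{nonneg}
A functional $\,\oZ:\lpn\to\R$ is a non-negative, $\slnz$ and translation invariant valuation if and only if
$$\oZ=c_0\oS_0+\dots+c_n\oS_n$$
with $c_0,\dots,c_n\ge0$.
\end{theorem}

\begin{theorem}\label{monotone}
A functional $\,\oZ:\lpn\to\R$ is a monotone, $\slnz$ and translation invariant valuation if and only if
$$\oZ=c_0\oB_0+\dots+c_n\oB_n$$
with $c_0,\dots,c_n\ge0$.
\end{theorem}

\noindent
For example, for $n=4$ we have $\oS_0=\oB_0=\oL_0$ and $\oS_4=\oB_4=24\oL_4$, while
$$\begin{array}{lll}
\oS_1=\oL_1+\oL_3,&\oS_2=2\oL_2+2\oL_4,&\oS_3=6\oL_3,\\[3pt]
\oB_1=\oL_1+\oL_2+\oL_3+\oL_4,\quad&\oB_2=2\oL_2+3\oL_3+8\oL_4,\quad&\oB_3=6\oL_3+12\oL_4.
\end{array}$$

In dual form, Theorem \ref{nonneg} lists all linear inequalities that hold for the Ehrhart polynomials of lattice polytopes of dimension at most $n$.

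\begin{corollary}\label{hull}
The closed convex hull of the Ehrhart polynomials of the non-empty polytopes in $\lpn$ is $\{1+c_1s_1+\dots+c_ns_n: c_1,\dots,c_n\ge0\}$.
\end{corollary}

\noindent
Polytopes of dimension exactly $n$ satisfy further inequalities (see \cite{BetkeMcMullen,Hibi,Stapledon09,Stapledon16}). We do not address the problem of finding all of those.

The extremal examples come from the tensor valuations of Ludwig \& Silverstein \cite{LudwigSilverstein}. For $r\ge1$, the \emph{discrete moment tensor} of $P\in\lpn$ is the symmetric $r$-linear form
$$\oL^r(P)(v_1,\dots,v_r)=\frac1{r!}\sum_{x\in P\cap\Z^n}(x\cdot v_1)\cdots(x\cdot v_r).$$
We regard $\oL^1(P)$ as a vector. A valuation $\oZ:\lpn\to\R^n$ is \emph{$\slnz$ equivariant} if $\oZ(\phi P)=\phi\oZ(P)$ for $\phi\in\slnz$. It is \emph{translation covariant} if $\oZ(P+y)=\oZ(P)+\oZ^0(P)\,y$ for $y\in\Z^n$, with a real-valued function $\oZ^0$.

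\begin{theo}[Ludwig \& Silverstein]
For $r\ge1$, there are valuations $\oL^r_i$ on $\lpn$, the Ehrhart tensors, such that
$\oL^r(kP)=\sum_{i=1}^{n+r}\oL^r_i(P)\,k^i$
for $k\in\N$. For $n\ge2$, the $\slnz$ equivariant and translation covariant valuations $\oZ:\lpn\to\R^n$ are the linear combinations of $\,\oL^1_1,\dots,\oL^1_{n+1}$.
\end{theo}

\noindent
For $i\ge 1$, the polynomial $s_i$ vanishes at the origin and so is not an Ehrhart polynomial. However, up to a positive factor, it is a value of an Ehrhart tensor polynomial of a standard simplex, and such values are limits of normalized Ehrhart polynomials (see Section \ref{tensors}). The same limit carries our inequalities from scalars back to tensors. Define $\oS^r_i(P)$ and $\oB^r_i(P)$ as in \eqref{defSB}, with the polynomial $\oL^r(kP)$ in place of $E_P(k)$, and write $\pos(P)$ for the convex cone generated by $P$.

\begin{theorem}\label{vector}
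Let $n\ge2$ and let $\,\oZ:\lpn\to\R^n$ be an $\slnz$ equivariant and translation covariant valuation.
\begin{enumerate}
\item[\rm(i)] We have $\oZ(P)\in\pos(P)$ for all $P\in\lpn$ if and only if $\,\oZ$ is a linear combination of $\,\oS^1_1,\dots,\oS^1_{n+1}$ with non-negative coefficients.
\item[\rm(ii)] We have $\oZ(P)-\oZ(Q)\in\pos(P)$ for all $Q\subset P$ in $\lpn$ if and only if $\,\oZ$ is a linear combination of $\,\oB^1_1,\dots,\oB^1_{n+1}$ with non-negative coefficients.
\end{enumerate}
\end{theorem}

A second central result on monotonicity is due to Bernig \& Fu \cite{BernigFu}: the homogeneous components of a monotone and translation invariant valuation on convex bodies are again monotone. On lattice polytopes this fails already for $\oL$, and Jochemko \& Sanyal \cite{JS17} proposed a substitute. For non-empty $P_1,\dots,P_m\in\lpn$ and $J\subset\{1,\dots,m\}$, let $P_J=\sum_{j\in J}P_j$ be the Minkowski sum, where $P_\emptyset=\{0\}$. The \emph{combinatorial mixed valuations} of a translation invariant valuation $\oZ$ are
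$$\CM\oZ(P_1,\dots,P_m)=\sum_{J\subset\{1,\dots,m\}}(-1)^{m-|J|}\oZ(P_J).$$
One calls $\oZ$ \emph{CM-monotone} if, for every $m$, they are monotone in each argument. Bihan \cite{Bihan} showed that $\CM\oL\ge0$. In \cite{JS17} it is proved that $\oZ$ is CM-monotone if it is \emph{weakly $h^*$-monotone}, which means that $\oZ(\relint T)+\oZ(\relint F)\ge0$ for all lattice simplices $T$ and facets $F$ of $T$. It is also proved there that monotone and translation invariant valuations on the set of all polytopes in $\R^n$ are CM-monotone. For lattice polytopes, the question remained open.

\begin{conj}[Jochemko \& Sanyal {\cite[Conjecture 1]{JS17}}]
Every monotone and translation invariant valuation on $\lpn$ is CM-monotone.
\end{conj}

We show that this holds under the additional assumption of $\slnz$ invariance, and that it is false as stated.

\begin{theorem}\label{mixed}
Every monotone, $\slnz$ and translation invariant valuation $\,\oZ:\lpn\to\R$ is CM-monotone.
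\end{theorem}

\begin{theorem}\label{counter}
For $n\ge4$, there is a monotone and translation invariant valuation $\,\oZ:\lpn\to\Z$ that is not CM-monotone.
\end{theorem}

\noindent
For $n\ge3$, the valuation $\oB_2$ is not weakly $h^*$-monotone (see Section \ref{sec_mixed}), so Theorem \ref{mixed} goes beyond the criterion of \cite{JS17}. We do not know whether Theorem \ref{counter} holds for $n=3$.

All our inequalities are derived from Proposition \ref{main}. Its proof uses half-open decompositions, which are due in this form to K\"oppe \& Verdoolaege \cite{KoeppeVerdoolaege} and were applied to valuations and Cayley polytopes in \cite{JS18,JS17}. We average several of them so that every half-open cell occurs together with its opposite. The pairing of lattice points in opposite cells is the classical mechanism behind Ehrhart reciprocity. Grading lattice points by a piecewise linear function with non-integral values is an idea from Stapledon's weighted Ehrhart theory \cite{Stapledon08}. The inequalities $\oS_i\ge0$ alone could also be obtained from Lemma \ref{pair} below and the inequalities of Stanley \cite{Stanley80} and Hibi \cite{Hibi}, using the symmetric decompositions of \cite{BetkeMcMullen,Stapledon09}.

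\section{Preliminaries}\label{tools}

We use the theorem of McMullen \cite{McMullen77} that, for non-empty $P_1,\dots,P_m\in\lpn$, the function $\oL(k_1P_1+\dots+k_mP_m)$ is a polynomial in $k_1,\dots,k_m\in\N$. The rest of this section concerns real polynomials in one variable $k$.

Let $\cS$ be the cone of linear combinations of $s_0,s_1,\dots$ with non-negative coefficients, and write $\sigma_i(f)$ for the coefficient of $s_i$ in a polynomial $f$. Put
$$\Delta f(k)=f(k+1)-f(k),\qquad Df(k)=f(k+1)-2f(k)+f(k-1).$$
Since $\Delta b_{i+1}=s_i$ and $b_{i+1}(0)=0$, we have
\begin{equation}\label{coeff}
\oS_i(P)=\sigma_i(E_P),\qquad \oB_{i+1}(P)=\sigma_i(\Delta E_P),\qquad \oB_0=\oL_0.
\end{equation}

For integers $d$ and $a$, define
$$p_{d,a}(k)=\binom{k+d-a}{d}$$
if $d\ge0$, and $p_{d,a}=0$ if $d<0$. Pascal's rule and negation of the upper index give
\begin{equation}\label{rules}
\begin{array}{c}
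p_{d,a}(k-1)=p_{d,a+1}(k),\qquad (-1)^dp_{d,a}(-k)=p_{d,d+1-a}(k),\\[5pt]
p_{d,a}-p_{d,a+1}=p_{d-1,a},\qquad \Delta p_{d,a}=p_{d-1,a-1},\qquad Dp_{d,a}=p_{d-2,a-1}.
\end{array}
\end{equation}
As $s_{2j-1}=p_{2j-1,j}$ and $s_{2j}=\frac12(p_{2j,j}+p_{2j,j+1})$, we get $Ds_i=s_{i-2}$ for $i\ge2$ and $Ds_0=Ds_1=0$. Moreover, $s_1(k)=k$ and $s_2(k)=k^2/2$, and $s_i$ vanishes at $0$ and $\pm1$ for $i\ge3$. Hence
\begin{equation}\label{stirling}
\sigma_{2j}(f)=D^jf(0),\qquad \sigma_{2j+1}(f)=\tfrac12\big(D^jf(1)-D^jf(-1)\big),
\end{equation}
which is Stirling's formula.

\begin{lemma}\label{pair}
If $a+a'\in\{d,d+1\}$, then $p_{d,a}+p_{d,a'}\in\cS$.
\end{lemma}

\begin{proof}
First, let $a+a'=d+1$ and $q=p_{d,a}+p_{d,a'}$. By \eqref{rules}, the polynomial $Dq$ has the same form, with $d-2$ in place of $d$. By \eqref{stirling}, it therefore suffices to show that $q(0)\ge0$ and $q(1)\ge q(-1)$ for all $d\ge0$ and $a\in\Z$. Note that $q(k)=p_{d,a}(k)+(-1)^dp_{d,a}(-k)$, and that $\binom xe\ge0$ for every $x\in\Z$ if $e$ is even. If $d$ is even, then $q$ is even and $q(0)=2\binom{d-a}{d}\ge0$. If $d$ is odd, then $q$ is odd and
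$$q(1)=\binom{d-a+1}{d}-\binom{d-a-1}{d}=\binom{d-a}{d-1}+\binom{d-a-1}{d-1}\ge0.$$

Second, let $a+a'=d$. By \eqref{rules},
$$2(p_{d,a}+p_{d,a'})=(p_{d,a}+p_{d,a'+1})+(p_{d,a+1}+p_{d,a'})+(p_{d-1,a}+p_{d-1,a'}),$$
and the first case applies to each of the three summands.
\end{proof}

We need a version for products. For $d\ge0$, let $\cH_d$ be the cone generated by $p_{d,1},\dots,p_{d,d+1}$. Its non-zero elements have degree exactly $d$. If $1\le a\le d+1$ and $1\le b\le e+1$, then the Pfaff--Saalsch\"utz identity \cite[(5.28)]{GKP} reads
$$p_{d,a}\,p_{e,b}=\sum_{c=1}^{d+e+1}\binom{e+a-b}{c-b}\binom{d+b-a}{c-a}\,p_{d+e,c}.$$
Both upper indices are non-negative. Consequently,
\begin{equation}\label{product}
fg\in\cH_{d+e}\quad\text{for } f\in\cH_d \text{ and } g\in\cH_e.
\end{equation}

\begin{lemma}\label{pairs}
Let $m\ge0$. Suppose that $1\le a_0\le d_0+1$ and $a_0+a_0'\in\{d_0+1,d_0+2\}$, and that $1\le a_i\le d_i$ and $a_i+a_i'=d_i+1$ for $i=1,\dots,m$. Then
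$$q=\prod_{i=0}^mp_{d_i,a_i}+\prod_{i=0}^mp_{d_i,a_i'}$$
satisfies $\Delta q\in\cS$.
\end{lemma}

\begin{proof}
For a polynomial $h$ of degree $d$, set $h^*(k)=(-1)^dh(-k)$ and $h^\dagger(k)=(-1)^dh(1-k)$. Both operations are multiplicative. By \eqref{rules}, we have $p_{d,a}^*=p_{d,d+1-a}$ and $p_{d,a}^\dagger=p_{d,d+2-a}$. Thus \eqref{rules} and Lemma \ref{pair} show that
\begin{equation}\label{sym}
\Delta(h+h^*)\in\cS\quad\text{and}\quad\Delta(h+h^\dagger)\in\cS\quad\text{for }h\in\cH_d.
\end{equation}

Let $f=p_{d_0,a_0}$ and $g=\prod_{i=1}^mp_{d_i,a_i}$, and put $e=d_1+\dots+d_m$. Then $f\in\cH_{d_0}$ and $g\in\cH_e$ by \eqref{product}. If $a_0+a_0'=d_0+1$, then $q=fg+(fg)^*$, and we are done by \eqref{product} and \eqref{sym}.

Otherwise $q=fg+f^\dagger g^*$. For $m=0$, this is $f+f^\dagger$ and \eqref{sym} applies. For $m\ge1$, set
$$g_1=g,\qquad g_2(k)=g(k-1),\qquad g_3=g_1-g_2.$$
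By \eqref{rules} and \eqref{product}, we have $g_2=\prod_{i=1}^m p_{d_i,a_i+1}\in\cH_e$ and, by telescoping,
$$g_3=\sum_{i=1}^m\Big(\prod_{1\le j<i}p_{d_j,a_j+1}\Big)\,p_{d_i-1,a_i}\,\Big(\prod_{i<j\le m}p_{d_j,a_j}\Big)\in\cH_{e-1}.$$
Since $g_3$ has degree $e-1$, we have $g_3^\dagger=g_2^\dagger-g_1^\dagger$. Hence $g_1+g_2+g_3=2g$ and $g_1^\dagger+g_2^\dagger+g_3^\dagger=2g_2^\dagger=2g^*$. It follows that
$$2q=\sum_{j=1}^3\big(fg_j+(fg_j)^\dagger\big),$$
and \eqref{product} and \eqref{sym} complete the proof.
\end{proof}

\section{Symmetric half-open decompositions}\label{halfopen}

Let $C$ be a non-empty convex polyhedron. A vector $\xi$ is \emph{generic} for $C$ if it is parallel to the affine hull of $C$ but not to any facet of $C$. For a point $C$, this means $\xi=0$. Put
$$C^\xi=\{y\in C: y+\varepsilon\xi\in C\text{ for all small }\varepsilon>0\}.$$
The sets $C^\xi$ and $C^{-\xi}$ arise from $C$ by removing complementary sets of facets. We write $\one_A$ for the indicator function of a set $A$.

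\begin{lemma}\label{decomp}
Let $\cC$ be a finite polyhedral complex whose union is a non-empty convex polyhedron $X$. Then $\one_X$ is a linear combination, with non-negative coefficients, of functions $\one_{C^\xi}+\one_{C^{-\xi}}$, where $C\in\cC$ and $\xi$ is generic for $C$.
\end{lemma}

\begin{proof}
We use induction on $d=\dim(X)$. The case $d=0$ is clear. For $d\ge1$, choose $\xi\ne0$ parallel to the affine hull of $X$ and not parallel to any cell of dimension less than $d$. Let $X_\pm$ be the set of all $y\in X$ such that $y\pm\varepsilon\xi\notin X$ for every $\varepsilon>0$. If $y\in X\setminus X_+$, then the points $y+\varepsilon\xi$ with small $\varepsilon>0$ avoid the lower dimensional cells, and so they lie in the relative interior of a single $d$-dimensional cell. Hence $X\setminus X_+$ is the disjoint union of the sets $C^\xi$ with $\dim(C)=d$. Arguing in the same way for $-\xi$, we obtain
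$$2\cdot\one_X=\sum_{\dim(C)=d}\big(\one_{C^\xi}+\one_{C^{-\xi}}\big)+\one_{X_+}+\one_{X_-}.$$

The set $X_+$ is a union of facets of $X$ and therefore the union of a subcomplex of $\cC$. If it is non-empty, then $\xi$ is not a direction of recession of $X$, so every line in direction $\xi$ that meets $X$ contains exactly one point of $X_+$. The projection $\pi$ along $\xi$ thus maps $X_+$ bijectively onto the $(d-1)$-dimensional convex polyhedron $\pi(X)$. It is an affine isomorphism on each cell in $X_+$, and the images of these cells form a complex. Applying the induction hypothesis to this complex and lifting the result to $X_+$, we see that $\one_{X_+}$ has the required form. The same holds for $\one_{X_-}$.
\end{proof}

The next result is the main step. Theorems \ref{nonneg}, \ref{monotone}, and \ref{vector} only use the case $m=0$, in which $F=E_P-E_Q$.

\begin{proposition}\label{main}
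Let $m\ge0$ and let $P,Q,P_1,\dots,P_m\in\lpn$ be non-empty with $Q\subset P$. Then
$$F=\sum_{J\subset\{1,\dots,m\}}(-1)^{m-|J|}\big(E_{P+P_J}-E_{Q+P_J}\big)$$
satisfies $\Delta F\in\cS$.
\end{proposition}

\begin{proof}
We can pass from $Q$ to $P$ by adding one vertex of $P$ at a time, and $F$ is additive along such a chain. After a translation, we may therefore assume that $P=\conv(Q\cup\{0\})$ and $0\notin Q$. For $l\in[0,\infty)^m$, write $P(l)=l_1P_1+\dots+l_mP_m$. By McMullen's theorem,
$$G(l_0,l)=\oL\big(l_0P+P(l)\big)-\oL\big(l_0Q+P(l)\big)$$
is a polynomial in $(l_0,l)\in\N^{m+1}$. With $\one_J\in\{0,1\}^m$ the indicator vector of $J$, we have
\begin{equation}\label{FG}
F(k)=\sum_{J}(-1)^{m-|J|}\,G(k,k\,\one_J).
\end{equation}

\emph{Step 1: a triangulated cone.} The cone
$$\widehat K=\{(y,l,t)\in\R^n\times[0,\infty)^m\times[0,\infty): y\in tQ+P(l)\}$$
is generated by the lattice vectors $(x,0,1)$, where $x$ is a vertex of $Q$, and $(x,e_i,0)$, where $x$ is a vertex of $P_i$. We say that these vectors have \emph{type} $0$ and \emph{type} $i$, respectively. Triangulate $\widehat K$ by simplicial cones spanned by such vectors.

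Let $K\subset\R^n\times\R^m$ be the image of $\widehat K$ under the projection that forgets $t$. Since $0\notin Q$, the fiber of $\widehat K$ over $(y,l)\in K$ is a compact interval. Let $\psi(y,l)$ be the largest value of $t$ on it. Describe $\widehat K$ by finitely many linear inequalities. A point of $\widehat K$ lies on the graph of $\psi$ precisely if one of the inequalities that bound $t$ from above is tight. So this graph is a union of faces of $\widehat K$ and inherits a triangulation. As the graph projects bijectively onto $K$, we obtain a triangulation $\cT$ of $K$.

Every cone $C\in\cT$ comes with linearly independent generators $w_\alpha\in\Z^{n+m}$, $\alpha\in A$, each of which has a type. At the point $\sum_\alpha\lambda_\alpha w_\alpha$ of $C$, the function $\psi$ is the sum of the $\lambda_\alpha$ of type $0$, and the coordinate $l_i$ is the sum of the $\lambda_\alpha$ of type $i$.

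The polytope $l_0P+P(l)$ is the union of the sets $tQ+P(l)$ with $0\le t\le l_0$. Hence $y$ belongs to it, but not to $l_0Q+P(l)$, if and only if the fiber over $(y,l)$ meets $[0,l_0]$ and does not contain $l_0$. This shows that
\begin{equation}\label{count}
G(l_0,l)=\#\{y\in\Z^n:(y,l)\in K\text{ and }\psi(y,l)<l_0\}.
\end{equation}

\emph{Step 2: opposite half-open cones.} For $C\in\cT$ and $I\subset A$, put $I'=A\setminus I$ and
$$C_I=\Big\{\sum\nolimits_\alpha\lambda_\alpha w_\alpha:\lambda_\alpha>0\text{ for }\alpha\in I,\ \lambda_\alpha\ge0\text{ for }\alpha\in I'\Big\}.$$
Call $C$ \emph{full} if it has a generator of each type $i\ge1$. Call $(C,I)$ \emph{admissible} if $C$ is full and every type $i\ge1$ that occurs at least twice in $A$ occurs both in $I$ and in $I'$. We claim that there are $\omega_{C,I}\ge0$ such that
\begin{equation}\label{identity}
\one_K=\sum_{(C,I)\text{ admissible}}\omega_{C,I}\big(\one_{C_I}+\one_{C_{I'}}\big)
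\end{equation}
at all points with $l_1,\dots,l_m>0$.

To see this, apply Lemma \ref{decomp} to $X=\{(y,l)\in K:l_1=\dots=l_m=1\}$ and the cells $C\cap X$ with $C$ full. In the coordinates $\lambda_\alpha$, such a cell is the product of an orthant and $m$ simplices. If $\alpha$ is the only index of its type $i\ge1$, then $\lambda_\alpha=1$ on the cell. Each of the other indices defines a facet $\lambda_\alpha=0$. The coordinates $\xi_\alpha$ of a generic vector $\xi$ are non-zero for these other indices, and their sum over each type $i\ge1$ is zero. So $I=\{\alpha:\xi_\alpha<0\}$ gives an admissible pair with
$$(C\cap X)^\xi=C_I\cap X,\qquad (C\cap X)^{-\xi}=C_{I'}\cap X.$$
This proves \eqref{identity} on $X$. Both sides of \eqref{identity} are constant on the relative interior of each cone of $\cT$. A point of $K$ with $l_1,\dots,l_m>0$ lies in the relative interior of a full cone, and this relative interior meets $X$. The claim follows.

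\emph{Step 3: counting.} Fix an admissible pair $(C,I)$. Suppose that $C$ has $d_0$ generators of type $0$ and $d_i+1$ generators of type $i$ for $i\ge1$. Let $\Pi_I$ be the set of lattice points $\sum_\alpha\lambda_\alpha w_\alpha$ with $0<\lambda_\alpha\le1$ for $\alpha\in I$ and $0\le\lambda_\alpha<1$ for $\alpha\in I'$. Every lattice point of $C_I$ can be written uniquely as $z+\sum_\alpha n_\alpha w_\alpha$ with $z\in\Pi_I$ and $n_\alpha\in\N$. Put
$$a_0(z)=\lfloor\psi(z)\rfloor+1,\qquad a_i(z)=l_i(z)\quad\text{for }i\ge1.$$
The conditions in \eqref{count} say that the $n_\alpha$ of type $0$ have sum at most $l_0-a_0(z)$ and that those of type $i$ have sum $l_i-a_i(z)$. For large $l_0,\dots,l_m$, the set $C_I$ therefore contains exactly
$$\sum_{z\in\Pi_I}\,\prod_{i=0}^mp_{d_i,a_i(z)}(l_i)$$
of the points counted in \eqref{count}. The same holds for $I'$.

The map $z\mapsto z'=\sum_\alpha w_\alpha-z$ is a bijection from $\Pi_I$ to $\Pi_{I'}$. We have $0\le\psi(z)\le d_0$ and $\psi(z')=d_0-\psi(z)$. Writing $a_i=a_i(z)$ and $a_i'=a_i(z')$, we get
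$$1\le a_0\le d_0+1,\qquad a_0+a_0'\in\{d_0+1,d_0+2\},\qquad a_i+a_i'=d_i+1\quad\text{for }i\ge1.$$
By \eqref{count} and \eqref{identity}, the function $G$ is a non-negative linear combination of the polynomials
\begin{equation}\label{terms}
\prod_{i=0}^mp_{d_i,a_i}(l_i)+\prod_{i=0}^mp_{d_i,a_i'}(l_i).
\end{equation}
This holds for all large arguments and hence identically, since $G$ is a polynomial.

The alternating sum \eqref{FG} sets $l_0=k$ and replaces each factor $p(l_i)$ with $i\ge1$ in \eqref{terms} by $p(k)-p(0)$. If $d_i=0$ for some $i\ge1$, then this factor is constant and the result is zero. Otherwise, by admissibility, each type $i\ge1$ occurs in both $I$ and $I'$. Then $0<l_i(z)<d_i+1$, that is, $1\le a_i,a_i'\le d_i$, and so $p_{d_i,a_i}(0)=p_{d_i,a_i'}(0)=0$. Thus $F$ is a non-negative linear combination of polynomials $q$ as in Lemma \ref{pairs}, and $\Delta F\in\cS$.
\end{proof}

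For a non-empty $R\in\lpn$, let $\widehat R\in\lp{n+1}$ be the pyramid with base $R\times\{1\}$ and apex at the origin. Counting by layers gives $\oL(k\widehat R)-\oL(kR)=\sum_{j=0}^{k-1}\oL(jR)$. So \eqref{coeff} yields
\begin{equation}\label{pyramid}
\oB_{i+1}(\widehat R)-\oB_{i+1}(R\times\{1\})=\oS_i(R)\quad\text{for } i\ge 0.
\end{equation}

\begin{corollary}\label{ineq}
For every $i\ge0$, the valuation $\oB_i$ is monotone and the valuation $\oS_i$ is non-negative.
\end{corollary}

\begin{proof}
We have $\oB_0(P)=1$ for non-empty $P$. Let $i\ge1$. For non-empty $Q\subset P$, Proposition \ref{main} with $m=0$ and \eqref{coeff} give $\oB_i(Q)\le\oB_i(P)$. As $\oB_i$ vanishes on points, this remains true for $Q=\emptyset$. The second statement follows from the first one and \eqref{pyramid}.
\end{proof}

\section{Ehrhart tensors as limits of Ehrhart polynomials}\label{tensors}

Let $P\in\lpn$ and let $v_1,\dots,v_r\in\Z^n$ satisfy $x\cdot v_j\ge0$ for all $x\in P$ and all $j$. For an integer $N\ge1$, we consider the \emph{lift}
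$$P^{[N]}=\{(x,y)\in P\times\R^r:0\le y_j\le N\,x\cdot v_j\text{ for }j=1,\dots,r\}.$$
Lifts of this kind are a known way to turn weighted sums into lattice point counts (see \cite{DeLoeraEtAl}). The set $P^{[N]}$ is the image of $P\times[0,1]^r$ under
$$(x,\theta)\mapsto(x,\,\theta_1N\,x\cdot v_1,\dots,\theta_rN\,x\cdot v_r).$$
This map is affine in $x$ and affine in $\theta$, and it takes vertices to lattice points. As $P^{[N]}$ is convex, it is a lattice polytope. Counting in the fibers gives
$$\oL(kP^{[N]})=\sum_{x\in kP\cap\Z^n}\,\prod_{j=1}^r(1+N\,x\cdot v_j),$$
and therefore
\begin{equation}\label{limit}
\lim_{N\to\infty}N^{-r}\oL(kP^{[N]})=r!\,\oL^r(kP)(v_1,\dots,v_r)
\end{equation}
for $k\in\N$. All polynomials in $k$ that occur here have degree at most $n+r$. So their coefficients converge in every basis.

\begin{proposition}\label{tensor_ineq}
Let $Q\subset P$ be in $\lpn$ and let $r\ge 1$. If $v_1,\dots,v_r\in\R^n$ satisfy $x\cdot v_j\ge0$ for all $x\in P$ and all $j$, then
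$$\oS^r_i(P)(v_1,\dots,v_r)\ge0\quad\text{and}\quad\oB^r_i(Q)(v_1,\dots,v_r)\le\oB^r_i(P)(v_1,\dots,v_r)$$
for every $i$.
\end{proposition}

\begin{proof}
The dual cone of $\pos(P)$ is generated by lattice vectors. By multilinearity, we may assume that $v_1,\dots,v_r\in\Z^n$. Now apply Corollary \ref{ineq} to $Q^{[N]}\subset P^{[N]}$ and use \eqref{limit}.
\end{proof}

We next find the polynomials $s_i$ among the Ehrhart tensor polynomials. Given $i\ge1$, put $j=\lceil i/2\rceil$ and $r=i-j+1$, and let
\begin{equation}\label{data}
T=\conv\{e_1,\dots,e_j\}\subset\R^j,\qquad v_1=e_1,\ \dots,\ v_j=e_j.
\end{equation}
If $i$ is odd, then $r=j$. If $i$ is even, then $r=j+1$ and we add $v_{j+1}=e_1+\dots+e_j$.

\begin{lemma}\label{simplex}
With this notation, $r!\,\oL^r(kT)(v_1,\dots,v_r)$ equals $s_i(k)$ for odd $i$ and $i\,s_i(k)$ for even $i$.
\end{lemma}

\begin{proof}
The sum of $x_1\cdots x_j$ over all $x\in\N^j$ with $x_1+\dots+x_j=k$ is the coefficient of $t^k$ in $t^j/(1-t)^{2j}$, which is $s_{2j-1}(k)$. On $kT$ we have $x\cdot v_{j+1}=k$, and $k\,s_{2j-1}(k)=2j\,s_{2j}(k)$.
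\end{proof}

\begin{corollary}\label{extremal}
For every $i\ge1$, there are non-empty $R_N\in\lp{i}$ and positive numbers $\gamma_N\to0$ such that $\gamma_NE_{R_N}\to s_i$ as $N\to\infty$.
\end{corollary}

\begin{proof}
The lift $T^{[N]}$ for the data \eqref{data} lies in the hyperplane $x_1+\dots+x_j=1$ of $\R^{j+r}=\R^{i+1}$. Deleting the coordinate $x_j$ gives a polytope $R_N\in\lp{i}$ with the same Ehrhart polynomial. The statement follows from \eqref{limit} and Lemma \ref{simplex}.
\end{proof}

\section{The classification of real-valued valuations}

Each of $s_0,\dots,s_n$ and $b_0,\dots,b_n$ is a basis of the polynomials of degree at most $n$. By the Betke \& Kneser Theorem, each of $\oS_0,\dots,\oS_n$ and $\oB_0,\dots,\oB_n$ is therefore a basis of the space of $\slnz$ and translation invariant valuations on $\lpn$. Corollary \ref{ineq} shows that the conditions in Theorems \ref{nonneg} and \ref{monotone} are sufficient. It remains to prove that they are necessary. For $i\le n$, we regard $\lp{i}$ as a subset of $\lpn$.

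\subsection{Proof of Theorem \ref{nonneg}}

Let $\oZ=c_0\oS_0+\dots+c_n\oS_n$ be non-negative. Then $c_0=\oZ(\{0\})\ge0$. For $1\le i\le n$, the polytopes from Corollary \ref{extremal} give
$$c_i=\lim_{N\to\infty}\gamma_N\oZ(R_N)\ge0.$$

\subsection{Proof of Theorem \ref{monotone}}

Let $\oZ=c_0\oB_0+\dots+c_n\oB_n$ be monotone. Then $c_0=\oZ(\{0\})\ge\oZ(\emptyset)=0$. For every non-empty $R\in\lp{n-1}$, we obtain from \eqref{pyramid} that
$$c_1\oS_0(R)+\dots+c_n\oS_{n-1}(R)=\oZ(\widehat R)-\oZ(R\times\{1\})\ge0.$$
Taking for $R$ a point gives $c_1\ge0$. The polytopes from Corollary \ref{extremal} give $c_{i+1}\ge0$ for $1\le i\le n-1$.

\subsection{Proof of Corollary \ref{hull}}

By Corollary \ref{ineq} and $\oS_0=\oL_0$, the given closed convex set contains the Ehrhart polynomials. Conversely, let $1\le i\le n$ and $c\ge0$. For large $N$, the polynomial $(1-c\gamma_N)E_{\{0\}}+c\gamma_NE_{R_N}$ is a convex combination of Ehrhart polynomials, and it tends to $1+c\,s_i$. The convex hull of these $n$ rays is the given set.

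\section{Vector valuations}

Each of $s_1,\dots,s_{n+1}$ and $b_1,\dots,b_{n+1}$ spans the same space as $k,\dots,k^{n+1}$. By the theorem of Ludwig \& Silverstein, a valuation as in Theorem \ref{vector} can therefore be written as
$$\oZ=\sum_{i=1}^{n+1}c_i\oS^1_i=\sum_{i=1}^{n+1}c_i'\oB^1_i$$
with real coefficients.

\subsection{Proof of Theorem \ref{vector}}

A vector belongs to $\pos(P)$ if it has a non-negative scalar product with every element of the dual cone. So Proposition \ref{tensor_ineq} with $r=1$ shows that the conditions are sufficient.

For the converse, let $1\le i\le n+1$ and take the data \eqref{data}. Let $U_N$ be the lift of $T$ with respect to $v_2,\dots,v_r$ only. This polytope lies in the hyperplane $x_1+\dots+x_j=1$ of $\R^i$, and $x_1\ge0$ on it. The count that led to \eqref{limit}, now with the weight $x_1$, and Lemma \ref{simplex} show that
\begin{equation}\label{veclimit}
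\gamma_N\;e_1\cdot\oL^1(kU_N)\to s_i(k)
\end{equation}
for suitable $\gamma_N>0$. If $i\le n$, then $U_N\in\lpn$. If $i=n+1$, then $j\ge2$ because $n\ge2$. In this case we delete the coordinate $x_j$, which places $U_N$ in $\lpn$ and does not affect \eqref{veclimit}. If $\oZ$ has the property in (i), then $e_1\cdot\oZ(U_N)\ge0$, and \eqref{veclimit} gives $c_i\ge0$.

Suppose that $\oZ$ has the property in (ii). The choice $Q=\emptyset$ and $P=\{e_1\}$ gives $c_1'\ge0$. For $1\le i\le n$, take $Q=U_N$ and $P=\conv(U_N\cup\{0\})$. Every lattice point of $kP$ lies in exactly one of the sets $tU_N$ with $t\in\{0,\dots,k\}$. Hence
$$\gamma_N\;e_1\cdot\big(\oL^1(kP)-\oL^1(kQ)\big)=\sum_{t=0}^{k-1}\gamma_N\;e_1\cdot\oL^1(tU_N)\to b_{i+1}(k).$$
Since $e_1\cdot(\oZ(P)-\oZ(Q))\ge0$, we conclude that $c_{i+1}'\ge0$.

\section{Combinatorial mixed valuations}\label{sec_mixed}

\subsection{Proof of Theorem \ref{mixed}}

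By Theorem \ref{monotone}, it suffices to treat the valuations $\oB_i$. The combinatorial mixed valuations of $\oB_0$ are constant. Let $i\ge1$. With the notation of Proposition \ref{main}, we obtain from \eqref{coeff} that
$$\CM\oB_i(P,P_1,\dots,P_m)-\CM\oB_i(Q,P_1,\dots,P_m)=\sigma_{i-1}(\Delta F)\ge0.$$
As $\CM\oB_i$ is symmetric in its arguments, this proves the theorem.

\smallskip
To compare with \cite{JS17}, let $T$ be a unimodular tetrahedron and $F$ a facet of $T$. The $k$th dilate of $\relint T\cup\relint F$ contains $\binom k3$ lattice points, and $\Delta\binom k3=s_2(k)-\frac12s_1(k)$. Hence
$$\oB_2(\relint T)+\oB_2(\relint F)=-\tfrac12.$$
So for $n\ge3$, monotone invariant valuations need not be weakly $h^*$-monotone, although the two classes agree for $n=2$ by \cite{JS18}.

\subsection{Proof of Theorem \ref{counter}}

Let $\pi:\R^n\to\R^4$ be a coordinate projection. It preserves inclusions and Minkowski sums, and $\pi(P\cap Q)=\pi(P)\cap\pi(Q)$ whenever $P\cup Q$ is convex. Composing with $\pi$ thus turns an example on $\lp4$ into one on $\lpn$. So let $n=4$.

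For non-empty $P$, let $h(P,u)=\max_{x\in P}x\cdot u$ and let $F(P,u)$ be the face of $P$ on which the maximum is attained. The function $P\mapsto\oL(F(P,u))$, with the value $0$ on the empty set, is a translation invariant valuation. Indeed, let $P\cup Q$ be convex. If $h(P,u)=h(Q,u)$, then the faces of $P\cup Q$ and $P\cap Q$ in direction $u$ are the union and the intersection of $F(P,u)$ and $F(Q,u)$. If $h(P,u)<h(Q,u)$, then they are $F(Q,u)$ and $F(P,u)$. The same case distinction shows that the width $h(P,u)+h(P,-u)$ is a valuation. The width is also translation invariant, monotone, and Minkowski additive.

Set
$$u_1=-e_1,\quad u_2=-e_2,\quad u_3=e_1+e_2,\quad u_4=-e_3,\quad u_5=-e_4,$$
with weights $\eta_1=\eta_2=\eta_3=1$ and $\eta_4=\eta_5=2$. For $i=1,2,3$, the four vectors $u_j$ with $j\ne i$ are linearly independent. Let $w_i$ be their sum. We define
$$\oY(P)=5\oL(P)-\sum_{j=1}^5\eta_j\oL(F(P,u_j)),\qquad \oW(P)=\sum_{i=1}^3\big(h(P,w_i)+h(P,-w_i)\big),$$
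and
$$\oZ=\oY+2\oW+2\oL_0.$$
This is an integer-valued and translation invariant valuation that vanishes on points.

\emph{The valuation $\oZ$ is monotone.} Any non-empty lattice polytope contained in $P$ can be reached from $P$ by repeatedly discarding a vertex and taking the convex hull of the remaining lattice points. So it suffices to show that $\oZ(P)\ge\oZ(Q)$ if $v$ is a vertex of $P$ and $Q=\conv\big((P\cap\Z^4)\setminus\{v\}\big)$ is non-empty. Let $J=\{j:v\in F(P,u_j)\}$. We have $\oL(P)-\oL(Q)=1$. The difference $\oL(F(P,u_j))-\oL(F(Q,u_j))$ is zero for $j\notin J$ and at most one for $j\in J$. Hence
$$\oY(P)-\oY(Q)\ge5-\sum_{j\in J}\eta_j\ge-2.$$
If $\sum_{j\in J}\eta_j\le5$, then we are done, since $\oW$ is monotone. Otherwise there is $i\in\{1,2,3\}$ such that $J$ contains all $j\ne i$. Every $x\in P\setminus\{v\}$ then satisfies $x\cdot u_j\le v\cdot u_j$ for $j\ne i$, and one of these inequalities is strict by linear independence. Thus $h(Q,w_i)\le h(P,w_i)-1$. It follows that $\oW(P)-\oW(Q)\ge1$, and again $\oZ(P)\ge\oZ(Q)$.

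\emph{The valuation $\oZ$ is not CM-monotone.} Let $T=\conv\{0,e_1,e_2\}$ and let $R$ be a non-empty lattice polytope in the span of $e_3$ and $e_4$. Put $\rho(R)=\oL(F(R,u_4))+\oL(F(R,u_5))$. The sum $R+T$ is a Cartesian product, and the faces of $T$ in the directions $u_1,u_2,u_3$ are its edges. Therefore
$$\oY(R+T)=9\oL(R)-6\rho(R),\qquad\oY(R)=2\oL(R)-2\rho(R).$$
In particular, $\oY(T)=-3$ and $\oY(\{0\})=-2$. The valuations $\oW$ and $\oL_0$ do not contribute to $\CM\oZ(R,T)$. Hence
$$\CM\oZ(R,T)=\oY(R+T)-\oY(R)-\oY(T)+\oY(\{0\})=7\oL(R)-4\rho(R)+1.$$
For the segment $Q=\conv\{e_3,e_4\}$, we have $\oL(Q)=2$ and $\rho(Q)=2$. For the triangle $P=\conv\{0,e_3,e_4\}$, we have $\oL(P)=3$ and $\rho(P)=4$. So $Q\subset P$, but
$$\CM\oZ(Q,T)=7>6=\CM\oZ(P,T).$$
This completes the proof.

\end{document}
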